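\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[itemize,enumerate]{leftmargin=*}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

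\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Smooth limits of hypersurfaces]{Describing smooth limits of hypersurfaces with approximate roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a partial positive answer to the question of S.~Mori whether a smooth limit of hypersurfaces of prime degree and dimension at least three is a hypersurface. The hyperplane sections specialize to a linear system on the limit. We prove that the answer is positive, in every prime degree, if the rational map defined by this system becomes, after a birational change of its image, a finite cover which is Galois or has prime power degree. In the Galois case we classify the limits of arbitrary degree: they are iterations of Mori's cyclic covers. We do not assume that the system is base point free, nor that the Hilbert function is constant in the family. The proofs use a valuation which places the limit in a factorial cone with an action of the additive group.
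\end{abstract}

\maketitle

\tableofcontents

%------------------------------------------------------------------
\section*{Introduction}

In \cite{Mo}, Mori showed that smooth hypersurfaces of composite degree specialize to smooth cyclic covers of hypersurfaces of smaller degree. His construction gives nothing in prime degree, which leads to the following question, see also \cite{OS,DS}.

\subsubsection*{Question}
Let $X$ be a fiber of a smooth projective family whose general fiber is a hypersurface of prime degree $d$ in $\PP^{n+1}$, with $n\geq 3$. Is $X$ a hypersurface of $\PP^{n+1}$?

\medskip

The hyperplane bundle specializes to an ample line bundle $L$ on $X$, and the linear forms specialize to $n+2$ independent sections of $L$. These define a rational map $\varphi\colon X\dashrightarrow\PP^{n+1}$, which we call the \emph{limit map}. If the sections have no common zero, then $d$ is the product of the degree of $\varphi$ and the degree of its image, and the primality of $d$ can be used at once. The difficulty lies in the base points. A second difficulty is that the dimensions $h^0(X,L^j)$ may be larger than on the general fiber.

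\medskip

The following results are known.

\medskip

- The answer is positive in degrees two and three. Ottem and Schreieder proved that it is positive for quintics of any dimension $n\geq3$ and for septic threefolds, by characterizing these hypersurfaces numerically (see \cite{OS} and the references there).

- The hypothesis on $n$ cannot be removed. Plane quintics specialize to hyperelliptic curves, and Horikawa found smooth limits of quintic surfaces whose canonical system has a base point (see \cite{Ho,Gr}). In both cases the limit map has degree two.

- DeVleming and Stapleton constructed non planar smooth limits of plane curves whose degree is a Markov number greater than two, and showed that there are none in degree seven (see \cite{DS}). Their examples lie on degenerations of the projective plane. In higher dimension, DeVleming, Li, and Torres used weighted projective degenerations of projective space to obtain limits with canonical singularities (see \cite{DLT}).

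\medskip

We do not settle the Question in full. We answer it in every prime degree and every dimension $n\geq 3$ under a hypothesis on the limit map, which includes the behavior seen in the quintic examples. We say that $\varphi$ is \emph{birationally finite} if it is a finite morphism followed by a birational map onto the image of $\varphi$. This allows base points and contracted divisors. If $d\geq n+2$, it is automatic when $\varphi$ has degree two, and more generally when $\varphi$ induces a Galois extension of function fields (see Lemma \ref{lem:int}).

\medskip

In Section \ref{sec:ambient} we attach to the family a valuation of the ring of polynomials in $n+2$ variables. It defines a normal degeneration $Y$ of $\PP^{n+1}$ which contains $X$ as an ample divisor and whose coordinate ring $T$ is factorial (see Proposition \ref{prop:Y}). When $\varphi$ is generically finite and is not an embedding, the partial derivatives specialize to multiples of one locally nilpotent derivation of $T$. We prove that the equation of $X$ has degree $k\geq2$ with respect to this derivation, and that $k$ divides the degree of $\varphi$ (see Theorem \ref{th:k}).

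\medskip

In Section \ref{sec:bases} we assume that $\varphi$ is birationally finite. If $k$ is a prime power, we show that monomials in the approximate roots of the equation of $X$ form a basis of the section ring of $L$ over the kernel of the derivation (see Proposition \ref{prop:pp}). In the Galois case the powers of one section form such a basis (see Proposition \ref{prop:gal}).

\medskip

In Section \ref{sec:hilbert} we use these bases to find intervals of degrees $j$ in which $h^0(X,L^j)$ cannot jump. Comparing two of these intervals gives a factorization of $d$ (see Proposition \ref{prop:key}). We deduce our two main results. First, if $d$ is prime and $\varphi$ is birationally finite, and either Galois or of prime power degree, then $X$ is a hypersurface (see Theorem \ref{th:prime}). Second, for arbitrary $d$, if $\varphi$ is birationally finite and Galois, then it has no base points and $X$ is obtained from a smooth hypersurface by iterating Mori's construction (see Theorem \ref{th:galois}). In particular, the double covers of \cite{Ho,Gr} have no analogue of dimension $n\geq3$ in any odd degree $d\geq n+2$ (see Corollary \ref{cor:two}). The cases which remain open are listed in Remark \ref{rem:open}.

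\medskip

Several of our tools are classical. Approximate roots and the Tschirnhaus iteration are due to Abhyankar and Moh \cite{AM}, see also \cite{PP}. The proof of Lemma \ref{lem:local} follows MacLane's construction of key polynomials \cite{Ma}. The factoriality of $T$ is proved by an argument of Grothendieck--Lefschetz type, compare \cite{SGA2,RS}. For locally nilpotent derivations and the filtrations which they define we refer to Freudenburg's book \cite{Fr}.

\subsubsection*{Notation}
We work over $\C$, and we set $O=\C[[t]]$ and $K=\C((t))$. If $B$ is a graded ring, then $B_j$ is its component of degree $j$, and $B^{(d)}=\bigoplus_{m}B_{md}$. The symbol $\deg$, applied to an element of a graded ring, always refers to the grading. Divisors on normal varieties are Weil divisors. The integers $n\geq3$ and $d\geq 2$ denote the dimension and the degree of the hypersurfaces.

%------------------------------------------------------------------
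\section{An ambient space for a smooth limit}\label{sec:ambient}

\subsection{Smooth limits and their limit maps}

In this section we fix the setting and translate our hypothesis on the limit map into a property of the section ring.

\begin{definition}
A \emph{smooth limit of degree $d$} is the special fiber $X$ of a smooth projective morphism $\cX\to\Spec O$ whose generic fiber is a hypersurface of degree $d$ in $\PP^{n+1}_K$. We regard the family $\cX$ as part of the data.
\end{definition}

A family as in the Question gives such a morphism, by restriction to a curve, finite base change and completion.

The hyperplane bundle extends to a line bundle $\cL$ on the regular scheme $\cX$. Let $L$ be its restriction to $X$. By the Lefschetz theorem, and the invariance of cohomology and of Hodge numbers in smooth projective families, we have $\Pic X=\Z L$ and $H^i(X,\cO_X)=0$ for $0<i<n$. The bundle $L$ is ample and $\omega_X=L^{d-n-2}$. Together with Kodaira vanishing and Serre duality this gives
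\begin{equation}\label{eq:kod}
\begin{aligned}
H^1(X,L^j)&=0 && \text{if } j\leq 0 \text{ or } j\geq d-n-2,\\
H^i(X,L^j)&=0 && \text{if } i>0 \text{ and } j> d-n-2.
\end{aligned}
\end{equation}

\begin{notation}\label{not:R}
We consider the finitely generated graded algebras
\[
\cR=\bigoplus_{j\geq0}H^0(\cX,\cL^j),\qquad R=\bigoplus_{j\geq0}H^0(X,L^j).
\]
We choose a basis $x=(x_0,\dots,x_{n+1})$ of the $O$-module $\cR_1$. Then $\cR\otimes_O K=K[x]/(F)$ for a form $F$ of degree $d$. The ring $\cR/t\cR$ is a subring of $R$, and
\begin{equation}\label{eq:lift}
\cR_j/t\cR_j=R_j\quad\text{whenever } H^1(X,L^j)=0.
\end{equation}
By \eqref{eq:kod}, this holds if $d$ divides $j$. We write $x_i$ also for the image of $x_i$ in $R_1$, and we denote by $E$ the subfield of $\Frac R$ generated over $\C$ by these images.
\end{notation}

Since $\Pic X=\Z L$, the ring $R$ is factorial. The $x_i$ are linearly independent and have degree one, so they are pairwise non associated primes of $R$.

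\begin{definition}
The \emph{limit map} is $\varphi=(x_0:\dots:x_{n+1})\colon X\dashrightarrow\PP^{n+1}$. Let $Z$ be the closure of its image. If $\dim Z=n$ we set $\deg\varphi=[\C(X):\C(Z)]=[\Frac R:E]$. We say that $\varphi$ is \emph{birationally finite} if it is the composition of a finite morphism onto a normal projective variety $Z'$ and a birational map $Z'\dashrightarrow Z$. We say that $\varphi$ is \emph{Galois} if $\C(X)/\C(Z)$ is a finite Galois extension.
\end{definition}

\begin{example}\label{ex:mori}
Let $g$ and $\beta$ be general forms in $x$ of degrees $e\geq2$ and $ke$, where $k\geq 2$. Mori's family \cite{Mo} is defined in the weighted projective space $\PP(1,\dots,1,e)$ by
\[
tz=g(x),\qquad z^k=\beta(x).
\]
Its generic fiber is the hypersurface $g^k=t^k\beta$. The limit map is a cyclic cover of degree $k$ of the hypersurface $g=0$.
\end{example}

\begin{lemma}\label{lem:int} \ 
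\begin{enumerate}
\item The map $\varphi$ is birationally finite if and only if $R$ is integral over $R\cap E$.
\item If $d\geq n+2$ and $\varphi$ is Galois, then $\varphi$ is birationally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $R\cap E$ is normal and graded, with field of fractions $E$. If $R$ is integral over it, then it is finitely generated and we take $Z'=\Proj(R\cap E)$.

Conversely, let $\psi\colon X\to Z'$ be as in the definition, and let $D$ be the divisor of poles of $x_1/x_0$ on $Z'$. As $x_0$ and $x_1$ are coprime, we have $\psi^*D=\dv(x_0)$. If $f\in R_j$, the poles of $f/x_0^j$ are bounded by $j\psi^*D$. Since $\psi$ is finite, the $i$-th coefficient $c_i$ of the characteristic polynomial of $f/x_0^j$ over $\C(Z')$ has poles bounded by $ijD$. Hence $c_ix_0^{ij}\in R\cap E$, and these elements are the coefficients of a monic equation for $f$.

(2) As $\omega_X$ is nef, a birational automorphism of $X$ is an isomorphism in codimension one. It preserves the effective generator $L$ of $\Pic X$, so it acts on $R$ and is biregular. We take for $Z'$ the quotient of $X$ by the Galois group.
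\end{proof}

\subsection{A valuation attached to the family}\label{sec:val}

In this section we construct a degeneration of $\PP^{n+1}$ which contains $X$.

\medskip

For a polynomial $f\in K[x]$, let $w(f)\in\Z\cup\{\infty\}$ be the order of its image in $\cR\otimes K$ with respect to the prime element $t$ of $\cR$. For a real number $\eps\geq0$ we set
\begin{equation}\label{eq:v}
v_\eps(f)=\min_{\alpha\in\Z_{\geq0}^{n+2}}\Big\{w\Big(\frac{\partial^{|\alpha|}f}{\partial x^\alpha}\Big)+|\alpha|\,\eps\Big\}.
\end{equation}
This is the value of $f(x+u)$ under the extension of $w$ which gives weight $\eps$ to new variables $u=(u_0,\dots,u_{n+1})$. Hence $v_\eps$ is a valuation of $K[x]$. The number $v_\eps(f)$ is a non decreasing function of $\eps$, and $v_0(f)$ is the least order of a coefficient of $f$.

\begin{definition}
The number $\eps\geq0$ is \emph{admissible} if every homogeneous element of $\cR^{(d)}$ is the image of a form $f\in K[x]$ of the same degree with $v_\eps(f)\geq0$.
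\end{definition}

It is enough to test this on a finite set of homogeneous generators of the $O$-algebra $\cR^{(d)}$.

\begin{lemma}\label{lem:eps}
There is a least admissible number $\eps$. After replacing $t$ by a root of $t$, it is an integer. If it is zero, then $\varphi$ is an isomorphism onto a hypersurface of degree $d$.
\end{lemma}

\begin{proof}
Large numbers are admissible. Since $w$ takes integer values, the condition for a generator of degree $j$ depends only on the integers $\lfloor i\eps\rfloor$ for $1\leq i\leq j$. Thus the admissible numbers form a closed half line with rational endpoint.

Pass to $K'=\C((t^{1/m}))$, keeping the normalization $w(t)=1$. The generators of $\cR^{(d)}$ remain generators. If one of them has a lift $f\in K'[x]$ with $v_\eps(f)\geq0$, then the average of the conjugates of $f$ over $K$ is a lift with the same property. So the half line does not change. For suitable $m$ its endpoint becomes an integer when $w$ is normalized by the new parameter.

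If $0$ is admissible, then $R^{(d)}$ is spanned by monomials in $x$. Therefore $\varphi$ is an embedding, and its image has degree $(L^n)=d$.
\end{proof}

The base change does not affect $X$, $R$ or $\varphi$. Until the end of Section \ref{sec:compare} \emph{we assume that $\varphi$ is not an embedding}, and we denote by $\eps\in\Z_{>0}$ the least admissible number.

\begin{notation}\label{not:S}
Let $\cS=\{f\in K[x]\mid v_\eps(f)\geq0\}$. For $f\in\cS$, the image of $f(x+t^\eps u)$ belongs to $\cR[u]$, and we denote by $\ini(f)\in R[u]$ its reduction modulo $t$. This defines a homomorphism of graded rings with kernel $t\cS$, where $\deg u_i=1$. We call $S$ its image and $T$ the integral closure of $S$ in $\Frac S$. Thus
\[
S\subset T\subset R[u].
\]
Since $\eps>0$ we have $\ini(x_i)=x_i$. We normalize $F$ by $v_\eps(F)=0$ and we set $\Phi=\ini(F)\in S_d$. The polynomial $\Phi$ is nonzero and vanishes at $u=0$.
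\end{notation}

\begin{proposition}\label{prop:Y} With the previous notation, the following hold.
\begin{enumerate}
\item\label{Y1} The ring $S^{(d)}$ is finitely generated and equal to $T^{(d)}$. The normal variety $Y=\Proj S^{(d)}$ is the special fiber of the flat projective $O$-scheme $\cY=\Proj\cS^{(d)}$, whose generic fiber is $\PP^{n+1}_K$.
\item\label{Y2} The equation $\Phi=0$ defines $X$ as an ample Cartier divisor of $Y$, and $Y$ is smooth along $X$.
\item\label{Y3} There is a divisor $H$ on $Y$ such that $T=\bigoplus_{j\geq 0} H^0(Y,\cO_Y(jH))$ and $\cO_Y(H)|_X=L$. Setting $u=0$ identifies $T/\Phi T$ with a subring of $R$ of finite codimension.
\item\label{Y4} The ring $T$ is factorial.
\end{enumerate}
\end{proposition}

\begin{proof}
Setting $u=0$ gives a map $S^{(d)}\to R^{(d)}$, which is surjective by \eqref{eq:lift} and the admissibility of $\eps$. Let $f\in\cS^{(d)}$ be a form such that $\ini(f)$ is in the kernel, that is, $w(f)\geq1$. By admissibility we can write $f=tf'+Ff''$ with $f'\in\cS$. Then $v_\eps(f'')\geq0$, so $\Phi$ divides $\ini(f)$. Hence
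\[
S^{(d)}/\Phi S^{(d)}=R^{(d)}.
\]
It follows that the graded domain $S^{(d)}$ is finitely generated of dimension $n+2$. It is normal, because its quotient by a nonzero homogeneous element of positive degree is normal. Each $\cS_j$ is a lattice in $K[x]_j$, as $K$ is complete, so $\cS^{(d)}$ is finitely generated by Nakayama's lemma. The ring $S$ is integral over $S^{(d)}$ and $\Frac S=\C(Y)(x_0)$. Therefore $T$ is a finitely generated graded ring with $T^{(d)}=S^{(d)}$. This proves \eqref{Y1}.

At a point of $X$ there are elements of $S_{md}$ and of $S_{(m+1)d}$ which do not vanish, for $m$ large. Outside $X$ the element $\Phi$ does not vanish. Hence the twisting sheaf of $\Proj S^{(d)}$ is invertible, and \eqref{Y2} follows since $X$ is smooth.

Set $H=\frac1d\dv(x_0^d)$. The divisors of $x_0^d$ and $x_1^d$ on $Y$ have no common component, since such a component would cut the ample divisor $X$ along a divisor on which $x_0$ and $x_1$ vanish. Thus $H$ is the divisor of poles of $x_1/x_0$, and it has integer coefficients. For $f\in\C(Y)^*$, the element $fx_0^j$ is in $T$ if and only if its $d$-th power is in $S^{(d)}$, which means that $\dv(f)+jH\geq0$. The divisor $H$ is Cartier near $X$, where $Y$ is smooth, and it restricts to the divisor of $x_0$ on $X$. Since $dH\sim X$, Serre vanishing for the sheaves $\cO_Y(iH)$, $0\leq i<d$, shows that the inclusion $T/\Phi T\subset R$ is an equality in large degrees. This proves \eqref{Y3}.

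For \eqref{Y4} it is enough to show that every divisor $D$ on $Y$ is linearly equivalent to a multiple of $H$. As $\Pic X=\Z L$, we may assume that $\cO_Y(D)|_X$ is trivial. By \eqref{eq:kod}, the exact sequences
\[
0\to\cO_Y(D-(i+1)X)\to\cO_Y(D-iX)\to L^{-id}\to0
\]
give surjections $H^1(Y,\cO_Y(D-(i+1)X))\to H^1(Y,\cO_Y(D-iX))$ for $i\geq0$. These groups vanish for large $i$ by the lemma of Enriques, Severi and Zariski, since $\cO_Y(D)$ has depth at least two at closed points. So $H^1(Y,\cO_Y(D-X))=0$, and $\cO_Y(D)$ has a section which vanishes nowhere on $X$. As $X$ is ample, the divisor of this section is zero.
\end{proof}

\begin{remark}\label{rem:free}
By Proposition \ref{prop:Y}.\eqref{Y3}, for every large $j$ the elements of $T_j$ have no common zero on $X$. Hence the group $\C^*$ acts freely on the part of $\Spec T\setminus\{0\}$ which lies over $X$.
\end{remark}

\subsection{An action of the additive group}\label{sec:lnd}

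In this section we specialize the partial derivatives. From now on \emph{we assume also that $\varphi$ is generically finite}.

\medskip

We recall some facts from \cite[Chapter 1]{Fr}. Let $\partial\neq0$ be a locally nilpotent derivation of a domain $B$ containing $\C$. Set $\delta(f)=\max\{i\mid\partial^if\neq0\}$ and $\delta(0)=-\infty$. Then $\delta(fg)=\delta(f)+\delta(g)$, so the factors of a nonzero element of $\ker\partial$ belong to $\ker\partial$. If $\delta(z)=1$, then inverting the nonzero elements of $\ker\partial$ turns $B$ into the ring of polynomials in $z$ over $\Frac(\ker\partial)$, and $\delta$ is the degree in $z$. If $\partial z\in\C^*$, then $B=(\ker\partial)[z]$. Finally, if $\partial=g\partial'$ with $g\in B$ and $\partial'$ a derivation of $B$, then $\partial'$ is locally nilpotent.

\begin{lemma}\label{lem:lnd}
There is a homogeneous locally nilpotent derivation $\partial$ of $T$, of degree $-a\leq-2$, whose kernel is $T\cap R$ and whose image is contained in no proper principal ideal.
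\end{lemma}

\begin{proof}
By \eqref{eq:v}, the operator $t^\eps\,\partial/\partial x_i$ preserves $\cS$, and it induces $D_i=\partial/\partial u_i$ on $S$. The substitution $u_i\mapsto u_i+\lambda$ maps $S$ into $S[\lambda]$, hence $T$ into the normal ring $T[\lambda]$. So $D_i$ is a locally nilpotent derivation of $T$ of degree $-1$. The common kernel of the $D_i$ is $T\cap R$, which contains the $x_i$ and does not contain $\Phi$. For a form $f\in\cS_j$, Euler's identity reads $\sum_i x_i\,t^\eps\,\partial f/\partial x_i=t^\eps jf$. As $\eps>0$ we get
\begin{equation}\label{eq:euler}
x_0D_0+\dots+x_{n+1}D_{n+1}=0.
\end{equation}

Since $\varphi$ is generically finite, $\Frac T$ has transcendence degree one over $E$. Hence the $D_i$ are proportional. Take one which is nonzero, and divide it by the greatest common divisor of its values on the factorial ring $T$. We obtain a homogeneous locally nilpotent derivation $\partial$, of degree $-a$ say, whose image is contained in no proper principal ideal. Then $D_i=g_i\partial$ with $g_i\in T_{a-1}$. If $a=1$, the equality \eqref{eq:euler} would give a linear relation between the $x_i$.
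\end{proof}

\begin{notation}\label{not:A}
We set $A=\ker\partial$ and $Q=\Frac A$. Thus $A$ is a graded subring of both $T$ and $R$, and $E\subset Q$. The ring $A$ is factorial and its prime elements are prime in $T$. We denote by $\delta$ the degree function of $\partial$, and we set
\[
k=\delta(\Phi)\geq1.
\]
\end{notation}

\begin{example}
In Example \ref{ex:mori} one has $\eps=1$ and $\ini(z)=z+\sum_i u_i\,\partial g/\partial x_i$. The variety $Y$ is a cone over the hypersurface $g=0$, the ring $A$ is $\C[x]/(g)$, and $\partial$ is the derivative along the rulings. The integer $k$ is the degree of the cover, and $a=e$.
\end{example}

\begin{lemma}\label{lem:slope}
If $\pi$ is a homogeneous prime element of $A$, then $\partial\Phi\notin\pi T$.
\end{lemma}

\begin{proof}
The derivation $\partial$ induces a nonzero locally nilpotent derivation of the graded domain $T'=T/\pi T$. Let $\delta'$ be its degree function, and let $\mu$ be the maximum of $\delta'(f)/\deg f$ over a finite set of homogeneous generators of $T'$ of positive degree. Then $0<\mu\leq1/a<1$, and $\delta'(f)\leq\mu\deg f$ for every homogeneous $f\in T'$.

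Since $\delta'$ is additive, the homogeneous elements for which this inequality is strict span a prime ideal $\mathfrak q$. It defines a nonempty closed subset of $\Proj T'\subset Y$. The ideal $\mathfrak q$ contains $T'_j$ whenever $\mu j\notin\Z$, and this happens for arbitrarily large $j$. By Remark \ref{rem:free}, the subset does not meet $X$. Hence $\Phi\notin\mathfrak q$, that is, $\delta'(\Phi)=\mu d>0$.
\end{proof}

\begin{theorem}\label{th:k}
Assume that $\varphi$ is generically finite and is not an embedding. Then $2\leq k\leq d/2$, the integer $k=[\Frac R:Q]$ divides $\deg\varphi$, and $R\cap Q=A$.
\end{theorem}

\begin{proof}
The element $\partial^k\Phi\neq0$ has degree $d-ka$, so $k\leq d/2$. The ring $Q\otimes_A(T/\Phi T)$ is a domain of dimension $k$ over $Q$, hence it is the field $\Frac R$. Since $E\subset Q$, we see that $k$ divides $\deg\varphi$.

Suppose that $k=1$. Then $\partial\Phi$ is a homogeneous element of $A$, and it is a nonzero constant by Lemma \ref{lem:slope}. Thus $T=A[\Phi]$ and $R^{(d)}=A^{(d)}\subset S^{(d)}$. Choose forms $f_1,\dots,f_m\in\cS^{(d)}$ such that the $\ini(f_i)$ belong to $A$ and generate $R^{(d)}$. Their images generate $\cR^{(d)}$ by Nakayama's lemma. As $\ini(f_i)$ does not involve $u$, the terms with $\alpha\neq0$ in the expression \eqref{eq:v} of $v_\eps(f_i)$ are strictly positive. So $v_{\eps'}(f_i)\geq0$ for all $i$ and some $0<\eps'<\eps$. This contradicts the minimality of $\eps$.

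The ring $R\cap Q$ is graded. Write a homogeneous element of it as $f/g$, with $f,g\in A$ homogeneous and coprime, and suppose that $g$ has a prime factor $\pi$. Then $f\in\pi R$. As $R$ is finite over $T/\Phi T$, a power of $f$ belongs to the ideal $(\pi,\Phi)$ of $T$. So in $T/\pi T$ the class of $\Phi$ divides a nonzero element of the kernel of the induced derivation. It belongs then to this kernel, which contradicts Lemma \ref{lem:slope}.
\end{proof}

\begin{corollary}\label{cor:bir}
If the limit map is birational onto its image, then it is an embedding. \qed
\end{corollary}

%------------------------------------------------------------------
\section{Bases of the section ring}\label{sec:bases}

In this section we prove that $R$ is a free $A$-module in two cases, and we describe the degrees of a basis. Throughout the section \emph{we assume that $\varphi$ is birationally finite and is not an embedding}.

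\medskip

By Lemma \ref{lem:int} and Theorem \ref{th:k}, the ring $R$ is integral over $A$. Therefore $A$ is finitely generated and $R$ is a finite $A$-module. So is $T/\Phi T$, and it follows that $T$ is finite over the polynomial ring $A[\Phi]$.

\begin{definition}\label{def:adapted}
Let $p$ be a prime factor of $k$ and set $q=k/p$. Consider a homogeneous basis of the $A$-module $R$, with degrees $0=e_0<e_1<\dots<e_{k-1}$, and set $\gamma=d-e_{k-1}$. The basis is \emph{adapted to $p$} if
\begin{align}
e_l-e_{l-1}&\geq\gamma\geq2 &&\text{for } 1\leq l<k,\label{eq:B1}\\
e_{l+q}&=e_l+e_q &&\text{for } 0\leq l<k-q.\label{eq:B2}
\end{align}
\end{definition}

\subsection{Division by the equation of the limit}

We start by representing the elements of $R$ by polynomials of degree less than $k$.

\begin{notation}
We fix $z\in T$ with $\delta(z)=1$, so that $Q\otimes_AT=Q[z]$. For $l\geq1$ we set
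\[
M_l=\{f\in T\mid\delta(f)<l\}.
\]
This is a graded $A$-module of rank $l$. It is finitely generated, since $\partial^{l}$ embeds $M_{l+1}/M_{l}$ in $A$. If $\pi$ is a prime element of $A$, we denote by $A_\pi$ the localization of $A$ at the ideal $(\pi)$ and by $\kappa$ its residue field. We set $T_\pi=T\otimes_AA_\pi$ and $M_{l,\pi}=M_l\otimes_AA_\pi$, and we denote with a bar the images in the domain $\overline T=T_\pi/\pi T_\pi$.
\end{notation}

Since $T$ is factorial, $T_\pi$ consists of the elements of $Q[z]$ whose order along $\pi$ is non negative, and
\begin{equation}\label{eq:cap}
T=\bigcap_\pi T_\pi,\qquad M_l=\bigcap_\pi M_{l,\pi}.
\end{equation}
The module $M_{l,\pi}$ is free and saturated in $T_\pi$. Hence $\overline M_l=M_{l,\pi}/\pi M_{l,\pi}$ has dimension $l$ over $\kappa$.

\begin{remark}\label{rem:res}
Let $\Lambda$ be the localization of $A[\Phi]$ at the ideal $(\pi)$. The ring $T\otimes_{A[\Phi]}\Lambda$ is free of rank $[Q(z):Q(\Phi)]=k$ over the discrete valuation ring $\Lambda$. Its reduction modulo $\pi$ is a nonzero localization of $\overline T$. Thus $\overline\Phi$ is transcendental over $\kappa$, and this reduction is the field $\Frac\overline T$, which has degree $k$ over $\kappa(\overline\Phi)$. In particular, the degree of any finite extension of $\kappa$ contained in $\overline T$ divides $k$.
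\end{remark}

\begin{lemma}\label{lem:div}
We have $T=M_k\oplus\Phi T$, and the restriction map $M_k\to R$ is an isomorphism of graded $A$-modules.
\end{lemma}

\begin{proof}
Let $f\in T$ and write $f=r+g\Phi$ in $Q[z]$, with $\delta(r)<k$. Suppose that $r\notin T_\pi$ for some $\pi$, and take $m>0$ such that $r'=\pi^mr$ has order zero along $\pi$. Since $\pi$ does not divide $\Phi$, the element $g'=-\pi^mg$ belongs to $T_\pi$, and $\overline{r'}=\overline{g'}\,\overline\Phi\neq0$.

Let $N$ be the norm from $Q(z)$ to $Q(\Phi)$. It maps $T_\pi$ into $A_\pi[\Phi]$, and $N(r')$ is a polynomial in $\Phi$ of degree $\delta(r')<k$. By Remark \ref{rem:res}, its reduction modulo $\pi$ is nonzero and equals that of $N(g')\Phi^k$. This is impossible. By \eqref{eq:cap} we get $r\in T$, and then $g\in T$.

Thus $M_k=T/\Phi T$. By Proposition \ref{prop:Y}.\eqref{Y3}, this submodule of $R$ has the same localization as $R$ at every $\pi$. It equals $R$ by \eqref{eq:cap}.
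\end{proof}

\begin{remark}\label{rem:gamma}
Let $f_0,\dots,f_{k-1}$ be a homogeneous basis of $M_k$ with $\delta(f_l)=l$. Since $\delta(\partial\Phi)=k-1$, the coefficient of $f_{k-1}$ in $\partial\Phi$ is nonzero. Hence $d-\deg f_{k-1}\geq a\geq2$.
\end{remark}

\subsection{The case of a prime power}

In this section $k=p^s$ for a prime number $p$. We describe the modules $M_l$ first at one prime of $A$.

\begin{lemma}\label{lem:local}
Let $\pi$ be a prime element of $A$ and let $b<k$ be a power of $p$. There is $\eta\in T_\pi$ with $\delta(\eta)=b$ such that every $y\in\eta+M_{b,\pi}$ satisfies
\begin{equation}\label{eq:local}
M_{b+1,\pi}=M_{b,\pi}\oplus A_\pi\, y,\qquad M_{pb,\pi}=\bigoplus_{i=0}^{p-1}M_{b,\pi}\,y^i.
\end{equation}
\end{lemma}

\begin{proof}
Let $m\leq b$ be the largest integer such that $\overline M_m$ is a subfield of $\overline T$. It exists, since $\overline M_1=\kappa$. By Remark \ref{rem:res}, $m$ divides $k$, hence $b$. Choose $g\in M_{m+1,\pi}$ with $\overline g\notin\overline M_m$, and let $\nu\in\{2,3,\dots,\infty\}$ be the degree of $\overline g$ over the field $\overline M_m$. For any integer $1\leq i\leq\nu$ we have
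\begin{equation}\label{eq:adic}
\overline M_{im}=\overline M_m\oplus\overline M_m\,\overline g\oplus\dots\oplus\overline M_m\,\overline g^{\,i-1},
\end{equation}
because the right side is contained in the left side and has the same dimension. If $\nu$ is finite, then $\overline M_{\nu m}$ is a field, so $\nu m$ divides $k$ and exceeds $b$. In all cases $\nu m\geq pb$.

Set $\eta=g^{b/m}$. By \eqref{eq:adic}, the spaces $\overline M_b$ and $\overline M_{pb}$ consist of the polynomials in $\overline g$ over $\overline M_m$ of degrees less than $b/m$ and $pb/m$ respectively. If $y\in\eta+M_{b,\pi}$, then $\overline y$ is a monic polynomial of degree $b/m$ in $\overline g$. So the equalities \eqref{eq:local} hold modulo $\pi$. In both of them the sum on the right is direct and is contained in the left side, as one sees by considering $\delta$. We conclude by Nakayama's lemma.
\end{proof}

Approximate roots allow us to make one choice of $y$ for all the primes $\pi$. Let $P\in Q[z]$ have degree $pb$. An \emph{approximate $p$-th root} of $P$ is a polynomial $y\in Q[z]$ of degree $b$ such that $\delta(cP-y^p)<(p-1)b$ for some $c\in Q^*$. It exists and is unique up to a factor in $Q^*$ (see \cite{AM,PP}).

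\begin{proposition}\label{prop:pp}
If $k=p^s$, then $R$ has a basis over $A$ which is adapted to $p$.
\end{proposition}

\begin{proof}
We construct homogeneous elements $y_s=\Phi,y_{s-1},\dots,y_0$ of $T$, with $\delta(y_j)=p^j$, such that
\begin{align}
M_{p^j+1}&=M_{p^j}\oplus A\,y_j &&\text{for } 0\leq j\leq s,\label{eq:y1}\\
M_{p^{j+1}}&=\textstyle\bigoplus_{i=0}^{p-1}M_{p^j}\,y_j^i &&\text{for } 0\leq j<s.\label{eq:y2}
\end{align}
For $j=s$, the equality \eqref{eq:y1} follows from Lemma \ref{lem:div}. Assume that $y_{j+1}$ is constructed and set $b=p^j$. The approximate $p$-th roots of $y_{j+1}$ span a line over $Q$, which is stable under the action of $\C^*$. Its intersection with $T$ is a free graded $A$-module of rank one. Let $y_j$ be a homogeneous generator of it.

Fix a prime $\pi$ of $A$ and take $\eta$ as in Lemma \ref{lem:local}. By \eqref{eq:y1} for $j+1$, there is a nonzero $c\in A_\pi$ with $cy_{j+1}-\eta^p\in M_{pb,\pi}$. By \eqref{eq:local}, every $y\in\eta+M_{b,\pi}$ gives an expansion
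\[
c\,y_{j+1}=y^p+c_1y^{p-1}+\dots+c_p,\qquad c_i\in M_{b,\pi}.
\]
If $c_1\neq0$, set $y'=y+c_1/p$. Then $y'\in\eta+M_{b,\pi}$ and $\delta(cy_{j+1}-y'^p)<\delta(c_1)+(p-1)b$. So passing from $y$ to $y'$ lowers $\delta(c_1)$. After finitely many steps we find an approximate root $y\in\eta+M_{b,\pi}$. Neither $y$ nor $y_j$ is divisible by $\pi$, so they differ by a unit of $A_\pi$, and \eqref{eq:local} holds for $y_j$. As $\pi$ is arbitrary, \eqref{eq:y1} and \eqref{eq:y2} follow from \eqref{eq:cap}.

For $0\leq l<k$, with expansion $l=\sum_jl_jp^j$ in base $p$, set $f_l=\prod_jy_j^{l_j}$. By \eqref{eq:y2} and Lemma \ref{lem:div}, these monomials form a basis of $R$, and $\delta(f_l)=l$. Write $d_j=\deg y_j$. The degrees $e_l=\sum_jl_jd_j$ satisfy \eqref{eq:B2}. Set
\[
\gamma_j=d_j-(p-1)(d_0+\dots+d_{j-1}),\qquad 0\leq j\leq s.
\]
Then $\gamma=\gamma_s$, and $e_l-e_{l-1}=\gamma_j$ if $p^j$ is the largest power of $p$ dividing $l$. By \eqref{eq:y1}, the element $y_j^p$ is a nonzero multiple of $y_{j+1}$ modulo $M_{p^{j+1}}$. Hence $\gamma_j-\gamma_{j+1}=pd_j-d_{j+1}\geq0$. Together with Remark \ref{rem:gamma} this gives \eqref{eq:B1}.
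\end{proof}

\subsection{The Galois case}

\begin{proposition}\label{prop:gal}
Assume that $\varphi$ is Galois. Then we can choose $z\in T$ homogeneous, with $\delta(z)=1$, in such a way that
\[
R=A[z]/(z^k-\beta)\quad\text{for some }\beta\in A.
\]
The element $z$ is prime in $R$, and the basis $1,z,\dots,z^{k-1}$ is adapted to every prime factor of $k$.
\end{proposition}

\begin{proof}
The extension $\Frac R/E$ is Galois, hence so is $\Frac R/Q$. The group $G_1$ of the latter has order $k$. It acts on $R$, which is the integral closure of $A$, preserving the grading, and its ring of invariants is $A$. We identify $R$ with $M_k$ by Lemma \ref{lem:div}.

Since $k\geq2$ we have $M_2\subset M_k$. The elements of trace zero of $M_2$ form a complement of $A$ in $M_2$. By \eqref{eq:cap} this complement is reflexive of rank one, so it is free over the factorial ring $A$. Let $z$ be a homogeneous generator of it.

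Let $e$ be the least integer such that $R_e\neq A_e$. If $f\in M_k$ has degree $e$, then $\partial f\in M_k$ has smaller degree, so $\partial f\in A$ and $f\in M_2$. It follows that $\deg z=e$, and that $\C z$ is the space of elements of trace zero of $R_e$. Thus $G_1$ acts on $z$ through a character $\theta$. It is faithful, since $z$ generates $\Frac R$ over $Q$.

The element $z$ is prime in $R$, because the homogeneous elements of smaller degree belong to $A$. For $0\leq l<k$, the eigenspace of $R$ for the character $\theta^l$ is a reflexive $A$-module of rank one, hence it is free. Its generator divides $z^l$, so it is $z^l$ up to a constant. This gives the presentation of $R$, with $e_l=le$. In $T$, the element $z^k-\beta$ is a nonzero multiple of $\Phi$. Therefore $ke\geq d$, that is, $e\geq\gamma$. Finally, $\gamma\geq2$ by Remark \ref{rem:gamma}.
\end{proof}

%------------------------------------------------------------------
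\section{Hilbert functions and Mori's question}\label{sec:hilbert}

\subsection{Comparison with the generic fiber}\label{sec:compare}

In this section we keep the hypotheses of Section \ref{sec:bases}. We show that an adapted basis forces a factorization of $d$.

\begin{proposition}\label{prop:key}
If $R$ has a basis over $A$ which is adapted to $p$, then $d=p\,e_q$, with the notation of Definition \ref{def:adapted}.
\end{proposition}

\begin{proof}
Set $e=e_q$. By \eqref{eq:B1} and \eqref{eq:B2} we have
\[
pe=e_{k-1}+(e_q-e_{q-1})\geq e_{k-1}+\gamma=d.
\]
We assume that $pe>d$ and derive a contradiction. Let $W=\Proj A$, and let $\cO_W(j)$ be the coherent sheaf associated with $A(j)$, which need not be invertible. The finite morphism $\psi\colon X\to W$ satisfies
\begin{equation}\label{eq:split}
\psi_*L^j=\bigoplus_{l=0}^{k-1}\cO_W(j-e_l).
\end{equation}
In particular $H^0(W,\cO_W(j))=A_j$ for all $j\in\Z$. We consider the functions
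\[
h(j)=\sum_{l=0}^{q-1}\dim A_{j-e_l},\qquad
\chi(j)=\sum_{l=0}^{q-1}\chi(W,\cO_W(j-e_l)),
\]
and the polynomial $\sigma(j)=\binom{j+n+1}{n+1}$. By \eqref{eq:B2} and \eqref{eq:split},
\begin{equation}\label{eq:sum}
\sum_{i=0}^{p-1}h(j-ie)=\dim R_j,\qquad
\sum_{i=0}^{p-1}\chi(j-ie)=\chi(X,L^j)=\sigma(j)-\sigma(j-d).
\end{equation}

\medskip

$\bullet$ \textbf{The function $\chi$ is a polynomial plus a function of period $k$.}
Take a point of $W$. For $m$ large, there are elements of $R_m$ and $R_{m+1}$ which vanish nowhere on its fiber. Their norms are elements of $A_{km}$ and $A_{k(m+1)}$ which do not vanish at the point. Hence $\cO_W(k)$ is invertible and $\cO_W(j+k)=\cO_W(j)\otimes\cO_W(k)$. So we can write $\chi(j)=\sum_{\zeta^k=1}P_\zeta(j)\,\zeta^j$ with polynomials $P_\zeta$.

For $\zeta\neq1$, the equality \eqref{eq:sum} gives $\sum_{i<p}\zeta^{-ie}P_\zeta(j-ie)=0$. If $P_\zeta$ were not constant, the two highest coefficients of this identity would show that $\zeta^{-e}$ is a multiple root of $1+\xi+\dots+\xi^{p-1}$. This polynomial has simple roots. Therefore
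\begin{equation}\label{eq:per}
\chi(j)=P_1(j)+c(j),\qquad\text{with } c(j+k)=c(j).
\end{equation}
By \eqref{eq:sum} again, the leading term of $P_1$ is $\frac dp\cdot\frac{j^n}{n!}$.

\medskip

$\bullet$ \textbf{Intervals in which the Hilbert function does not jump.}
We apply \eqref{eq:kod} to the summands with $l=0$ and $l=k-1$ in \eqref{eq:split}. This gives
\begin{equation}\label{eq:vanW}
\begin{aligned}
H^1(W,\cO_W(j))&=0&&\text{if } j\leq0\text{ or } j\geq\gamma-n-2,\\
H^i(W,\cO_W(j))&=0&&\text{if } i>0\text{ and } j>\gamma-n-2.
\end{aligned}
\end{equation}
For $0\leq l<k$, consider the set of $n+2$ consecutive integers
\[
I_l=\{j\in\Z\mid e_l+\gamma-n-2\leq j<e_l+\gamma\}.
\]
Let $j\in I_l$. If $l'\leq l$ then $j-e_{l'}\geq\gamma-n-2$, while if $l'>l$ then $j-e_{l'}<0$ by \eqref{eq:B1}. So $H^1(X,L^j)=0$ by \eqref{eq:split} and \eqref{eq:vanW}. Since $-n\leq j<d$, we deduce from \eqref{eq:lift} that
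\begin{equation}\label{eq:nojump}
\dim R_j=\dim_K K[x]_j=\sigma(j)\qquad\text{for } j\in I_l.
\end{equation}

\medskip

$\bullet$ \textbf{Comparison of two intervals.}
Let $q\leq l<k$ and $j\in I_l$. For $l'<q$ we have $j-e_{l'}>\gamma-n-2$, so $\chi(j)=h(j)$ by \eqref{eq:vanW}. We have $h(j-pe)=0$ because $j<pe$, and $j-e\in I_{l-q}$ by \eqref{eq:B2}. From \eqref{eq:sum} and \eqref{eq:nojump} we obtain
\[
\chi(j)=h(j)=\dim R_j-\dim R_{j-e}=\sigma(j)-\sigma(j-e).
\]
By \eqref{eq:per}, the polynomial $\rho(j)=\sigma(j)-\sigma(j-e)-P_1(j)$ agrees with $c(j)$ on $I_q\cup\dots\cup I_{k-1}$. Its leading term is $\big(e-\frac dp\big)\frac{j^n}{n!}$, so it has degree exactly $n$.

Let $J$ be the set formed by the three smallest elements of each of $I_q,\dots,I_{k-1}$. If $j\in J$, then $\rho$ and $c$ agree at $j,j+1,\dots,j+n-1$. By \eqref{eq:B1}, each of these intervals is a translate of the previous one by at least two. Hence $J$ has at least $2(k-q)+1\geq k+1$ elements, and it contains two integers $j_1<j_2$ which are congruent modulo $k$. The polynomial $\rho(j+j_2-j_1)-\rho(j)$ has degree exactly $n-1$, and it vanishes at the $n$ integers $j_1,\dots,j_1+n-1$. This is the required contradiction.
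\end{proof}

\subsection{Limits of prime degree}

We can now prove our first main result.

\begin{theorem}\label{th:prime}
Let $X$ be a smooth limit of degree $d$ and dimension $n\geq3$. Assume that the limit map $\varphi$ is birationally finite, and that it is Galois or its degree is a power of a prime. Then either $\varphi$ is an embedding, or $d$ and $\deg\varphi$ have a common prime factor $p\leq d/2$.

In particular, if $d$ is prime, then $\varphi$ is an isomorphism onto a smooth hypersurface of degree $d$.
\end{theorem}

\begin{proof}
Assume that $\varphi$ is not an embedding. By Theorem \ref{th:k}, the integer $k$ divides $\deg\varphi$ and $2\leq k\leq d/2$. By Proposition \ref{prop:pp} or Proposition \ref{prop:gal}, the ring $R$ has a basis adapted to a prime factor $p$ of $k$. By Proposition \ref{prop:key}, $p$ divides $d$.
\end{proof}

\subsection{Classification of the Galois limits}

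In this section $d$ is arbitrary. We show that the step given by Proposition \ref{prop:gal} leads to a smooth limit of smaller degree.

\begin{theorem}\label{th:galois}
Let $X$ be a smooth limit of degree $d$ and dimension $n\geq3$, whose limit map $\varphi$ is birationally finite and Galois. Then $\varphi$ is a finite morphism onto a smooth hypersurface $g=0$. Moreover, there are integers $r\geq0$ and $k_1,\dots,k_r\geq2$, with $d=k_1\cdots k_r\deg g$, such that
\[
R=\C[x_0,\dots,x_{n+1},z_1,\dots,z_r]\,/\,(g,\ z_1^{k_1}-\beta_1,\ \dots,\ z_r^{k_r}-\beta_r).
\]
Here $\deg z_i=k_1\cdots k_{i-1}\deg g$, and $\beta_i$ is a weighted homogeneous polynomial in $x,z_1,\dots,z_{i-1}$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $\varphi$ is an embedding we take $r=0$. Otherwise, let $z$ and $\beta$ be as in Proposition \ref{prop:gal}, and set $e=\deg z$. Proposition \ref{prop:key} gives $d=ke$, so $2\leq e<d$. Then $\Phi=z^k-\beta$ up to a constant factor, and $T=A[z]$ by Lemma \ref{lem:div}. We identify $W=\Proj A$ with the divisor $z=0$ of $Y$. It is enough to prove that $W$ is a smooth limit of degree $e$ with section ring $A$, whose limit map is given by the $x_i$ and is birationally finite and Galois.

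\medskip

$\bullet$ \textbf{The varieties $W$ and $Y$ are smooth at the points of $W$.}
The ring $R$ is free over $A$, so $\Spec A$ is smooth outside its vertex. Hence $\Spec T$ is smooth over $W$. The points of $Y$ over which $\C^*$ does not act freely form a closed set. By Remark \ref{rem:free} it is disjoint from the ample divisor $X$, so it is finite. Suppose that it contains a point of $W$. Near this point $Y$ is the quotient of $\C^{n+1}$ by a nontrivial finite group acting freely outside the origin. By Schlessinger's theorem \cite{Sc}, an isolated quotient singularity of dimension at least three is rigid. But $\cY$ is a smoothing of $Y$, which is a contradiction.

Thus $\C^*$ acts freely over $W$. It follows that $W$ is smooth, that $Y$ is smooth along $W$, and that the normal ring $A$ is the section ring of the line bundle $\cO_Y(H)|_W$.

\medskip

$\bullet$ \textbf{The divisor $W$ deforms to a hypersurface.}
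Now $\gamma=e$. The formulas \eqref{eq:split} and \eqref{eq:vanW} hold for any adapted basis, and they give $H^1(X,L^e)=0$. By \eqref{eq:lift} there is a form $f\in K[x]_e$ with $w(f)=0$ which reduces to $z\in R_e$. Let $m\geq0$ be such that $v_\eps(t^mf)=0$. If $m>0$, then $\ini(t^mf)$ vanishes at $u=0$, so it is a nonzero multiple of $\Phi$. This is impossible since $e<d$. Hence $f\in\cS$, and $\ini(f)=z$ because $T_e\to R_e$ is injective.

The equation $f^k=0$ defines a Cartier divisor on $\cY$, without vertical component, whose special fiber is $kW$. It lies in the locus where $\cY$ is smooth over $O$. So it equals $k\cW$, where $\cW$ is the Cartier divisor obtained as the closure of the divisor of $f$ in $\PP^{n+1}_K$. The special fiber of $\cW$ is $W$. Thus $\cW$ is smooth and projective over $O$, and $W$ is a smooth limit of degree $e$.

In the same way, using $x_0^d$, we see that the closure of the hyperplane $x_0=0$ is Cartier near $\cW$ and restricts to $H$. The $x_i$ are sections of the corresponding line bundle on $\cW$, and they are linearly independent on $W$. Hence they define the limit map of $W$. This map is birationally finite by Lemma \ref{lem:int}, since $A$ is integral over $A\cap E=R\cap E$.

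\medskip

$\bullet$ \textbf{The limit map of $W$ is Galois.}
Let $G$ be the Galois group of $\Frac R/E$, which acts on $R$. We must show that the subgroup $G_1$ which fixes $Q$ is normal. Choose $n+1$ algebraically independent elements among the $x_i$. Their Jacobian is a nonzero section of $\omega_X\otimes L^{n+1}=L^{d-1}$, whose divisor is $G$-invariant. It is divisible by $z^{k-1}$, since $x_i\in A$ and $X\to W$ has ramification index $k$ along $z=0$. As $2(k-1)e\geq d$, the prime $z$ has no conjugate which is not proportional to it. So $G$ preserves the ideal $zR$, and the inertia group of this ideal is normal in $G$. This group is cyclic, and $G_1$ is its only subgroup of order $k$. Hence $G_1$ is normal.
\end{proof}

\begin{corollary}\label{cor:two}
Let $X$ be a smooth limit of dimension $n\geq3$ and degree $d\geq n+2$, whose limit map is generically finite of degree two. Then $d$ is even, and $X$ is a double cover of a smooth hypersurface of degree $d/2$, branched along its intersection with a hypersurface of degree $d$.
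\end{corollary}

\begin{proof}
An extension of degree two is Galois. We apply Lemma \ref{lem:int} and Theorem \ref{th:galois}.
\end{proof}

\begin{remark}
The inequality $n\geq3$ was used only to ensure that $\Pic X=\Z L$. The results hold also for smooth limits of surfaces which have this property. In particular, Horikawa's surfaces owe their base point to the additional divisor classes which they carry.
\end{remark}

\begin{remark}\label{rem:open}
By Theorem \ref{th:prime} and Corollary \ref{cor:bir}, the limit map of a counterexample to Mori's question would be of one of three kinds:
\begin{enumerate}
\item it is not generically finite;
\item it is generically finite but not birationally finite, of degree at least two, and at least three if $d\geq n+2$;
\item it is birationally finite, not Galois, and its degree has two distinct prime factors.
\end{enumerate}
We do not know how to exclude these cases. In the second one, $R$ need not be finite over $A$. In the third one, the degrees of the fields $\overline M_m$ of Lemma \ref{lem:local} at different primes of $A$ need not be ordered by divisibility, and our proof that $R$ is free over $A$ does not apply.
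\end{remark}

%------------------------------------------------------------------
\end{document}
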